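\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newcommand{\imu}{\mathbf{i}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\numberwithin{equation}{section}

\title{Radial traces and the rigidity of mixed Hamm maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rabelo and Seade proved that, when a mixed Hamm map is deformed to a
holomorphic one, the punctured zero fibers are related by equivariant
diffeomorphisms preserving a weighted Liouville form, the distance to the
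origin and the coordinate strata. We give a short, self-contained proof of
the complete statement. We let the deformation parameter be a function of
the radius. A linear shear shows that the resulting zero set is still
symplectic, and its Liouville flow leads from one fiber to another. The
diffeomorphisms are compositions of three Liouville flows whose times add
up to zero. The proof needs no trivialization of the family of links, no
averaging and no Gray--Moser argument.
\end{abstract}

\maketitle

\section*{Introduction}

A polynomial in $z_1,\dots,z_n$ and $\bar z_1,\dots,\bar z_n$ is called
\emph{mixed}. Its zero set is only real algebraic, yet it often resembles
that of a holomorphic polynomial. The model case is the pair
$\sum_jz_j^{a_j}|z_j|^{2b_j}$ and $\sum_jz_j^{a_j}$. That their links are
homeomorphic goes back to Ruas, Seade and Verjovsky \cite{RSV}. Oka joined
the two polynomials by a segment and deduced from Ehresmann's theorem that
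the links are smoothly isotopic \cite{Oka2011}. He later studied contact
structures on mixed links \cite{Oka2014}, in analogy with the canonical
contact structure on the link of a complex singularity
\cite{Varchenko,CNP}. Rabelo and Seade \cite{RS} carried these questions
over to complete intersections, and in particular to mixed versions of
those of Hamm \cite{Hamm}.

Their main result \cite[Theorem 4.8]{RS} concerns the maps
\[
 G_t(z)=\sum_{j=1}^n z_j^{a_j}\bigl(t+(1-t)|z_j|^{2b_j}\bigr)\Lambda_j,
 \qquad 0\le t\le 1,
\]
where any $k$ of the vectors $\Lambda_j\in\co^k$ form a basis. It provides
equivariant diffeomorphisms $\Phi_t:V_0^*\to V_t^*$ between the punctured
zero fibers that preserve both
\[
 \alpha=2\sum_ja_j(x_j\,dy_j-y_j\,dx_j)
 \qquad\text{and}\qquad \rho=\sum_j|z_j|^2 .
\]
The original proof, the only earlier one known to us, first shows that the
fibers are symplectic and that their links are contact. It then trivializes
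the family of links at one radius, makes the trivialization equivariant by
averaging, corrects it by a strict form of Gray stability, and extends it
to the other radii along the Liouville flow.

We show that the Liouville flow can do all of this work
(Theorem~\ref{main}). In the equation $G_t(z)=0$, replace $t$ by
$t\chi(\rho(z))$, where $\chi$ is a smooth step from $0$ to $1$. The new
zero set agrees with $V_0^*$ near the origin and with $V_t^*$ near
infinity. It is symplectic, because each of its tangent spaces is a shear
of a tangent space of one of the original fibers
(Proposition~\ref{shear}). If $\varphi_0$, $\varphi_t$ and
$\varphi_{t\chi}$ are the Liouville flows of $V_0^*$, of $V_t^*$ and of the
new zero set, we put
\[
 \Phi_t(z)=\varphi_t^{-s}\circ\varphi_{t\chi}^{2s}\circ\varphi_0^{-s}(z)
 \qquad\text{for all large }s .
\]
In time $s$, each flow multiplies $\alpha$ and $\rho$ by $e^s$. The total
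time is zero, so both are preserved. Each flow is also equivariant. Thus
the trivialization \cite[Theorem 2.18]{RS}, the averaging and the stability
lemma \cite[Lemma 4.7]{RS} are replaced by one step of linear algebra.
Transversality to the spheres and the contact condition are no longer
needed for the construction, and are read off at the end.

Several ingredients are borrowed. From \cite{RS} we keep the identities
\eqref{polar}, their consequence that the Liouville flow is complete and
rescales $\rho$, and the detection of coordinate strata by roots of unity.
Turning an isotopy of contact submanifolds into a symplectic cobordism is a
known device; see Etnyre and Golla \cite[Lemma 2.4]{EG}. There the isotopy
has to be run slowly, a restriction that the circle symmetry removes here.
It is also standard that Liouville trajectories induce contactomorphisms
between transverse hypersurfaces \cite[Chapter 11]{CE}, and the formula for
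$\Phi_t$ is modeled on the wave operators used to conjugate flows in
\cite{Nelson}. None of these results is assumed. The proof of
Theorem~\ref{main} uses only the implicit function theorem, Cartan's
formula and the basic theory of ordinary differential equations.

\section{Mixed Hamm maps}

\subsection{Definitions}

Let $n>k\ge1$, and let $a_j\ge2$ and $b_j\ge0$ be integers for
$1\le j\le n$. Let $\Lambda$ be a complex $k\times n$ matrix with columns
$\Lambda_1,\dots,\Lambda_n$ and with no vanishing $k\times k$ minor. The
\emph{mixed Hamm family} $G_t:\co^n\to\co^k$ is
\[
 G_t(z)=\sum_{j=1}^nh_{j,t}(z_j)\Lambda_j,\qquad
 h_{j,t}(w)=w^{a_j}\bigl(t+(1-t)|w|^{2b_j}\bigr).
\]
It is smooth in $(t,z)\in\re\times\co^n$. For $t\in[0,1]$ and $r>0$ we
write
\[
 V_t=G_t^{-1}(0),\qquad V_t^*=V_t\setminus\{0\},\qquad
 K_{t,r}=V_t\cap\{\rho=r^2\},
\]
where $\rho=\sum_j|z_j|^2$. A \emph{coordinate stratum} is a set of the
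form $\{z: z_j\ne0\text{ exactly when }j\in I\}$. With $z_j=x_j+\imu y_j$,
put
\[
 \alpha=2\sum_ja_j(x_j\,dy_j-y_j\,dx_j),\qquad
 \omega=d\alpha=4\sum_ja_j\,dx_j\wedge dy_j .
\]

The group
\[
 T=\{g\in(S^1)^n: g_1^{a_1}=\dots=g_n^{a_n}\}
\]
acts diagonally on $\co^n$ and preserves $\alpha$ and $\rho$. It preserves
each $V_t$, since $G_t(gz)=g_1^{a_1}G_t(z)$. It contains the finite group
$\Gamma_{\mathbf a}=\{g: g_j^{a_j}=1\text{ for all }j\}$ and the
\emph{polar circle}
$\{(e^{\imu\theta/a_1},\dots,e^{\imu\theta/a_n}):\theta\in\re\}$, which is
generated by $Y=\sum_ja_j^{-1}(x_j\partial_{y_j}-y_j\partial_{x_j})$.
Substituting $Y$ in the two forms gives
\begin{equation}\label{polar}
 \alpha(Y)=2\rho,\qquad \omega(\,\cdot\,,Y)=2\,d\rho .
\end{equation}

\subsection{Tangent spaces of the zero fibers}

The next statement is contained in \cite[Lemmas 2.17 and 3.6]{RS}. In place
of the computation with the Poisson tensor made there, we use the familiar
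argument with a taming complex structure.

\begin{Lem}\label{fiber}
Let $t\in[0,1]$ and $z\in V_t^*$. The real differential $D=d(G_t)_z$ is
onto, and $\omega$ is nondegenerate on $\ker D$.
\end{Lem}

\begin{proof}
We have $Dv=\sum_j(L_jv_j)\Lambda_j$, where $L_j:\co\to\co$ is the real
differential of $h_{j,t}$ at $z_j$. If $z_j=0$, then $L_j=0$ because
$a_j\ge2$. If $z_j\ne0$, then $L_j$ is an orientation-preserving
isomorphism. Indeed, in polar coordinates $h_{j,t}$ is
$(r,\theta)\mapsto(m(r),a_j\theta)$, and
$m(r)=tr^{a_j}+(1-t)r^{a_j+2b_j}$ satisfies $m,m'>0$ for $r>0$.

The equation $G_t(z)=0$ is a nontrivial linear relation among the columns
$\Lambda_j$ with $z_j\ne0$. Any $k$ columns form a basis, so there are more
than $k$ such columns and they span $\co^k$. Hence $D$ is onto.

Put $J_j=L_j^{-1}\circ\imu\circ L_j$ if $z_j\ne0$, and $J_j=\imu$
otherwise. For $w\ne0$, the pair $(w,J_jw)$ is a positive real basis of
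$\co$. So $J=J_1\oplus\dots\oplus J_n$ satisfies $\omega(v,Jv)>0$ for all
$v\ne0$. Since $DJ=\imu D$, the kernel of $D$ is $J$-invariant, and
therefore $\omega$ is nondegenerate on it.
\end{proof}

\section{Radial traces and their Liouville flows}\label{traces}

\subsection{A parameter that depends on the radius}

\begin{Def}
For a smooth function $\tau:\re\to[0,1]$, the \emph{radial trace} of the
family along $\tau$ is
\[
 W_\tau=\{z\ne0:F_\tau(z)=0\},\qquad\text{where }
 F_\tau(z)=G_{\tau(\rho(z))}(z).
\]
\end{Def}

This set is $T$-invariant and closed in $\co^n\setminus\{0\}$. We identify
a number $t\in[0,1]$ with the corresponding constant function, so that
$W_t=V_t^*$.

\begin{Prop}\label{shear}
At every $z\in W_\tau$, the differential $d(F_\tau)_z$ is onto and $\omega$
is nondegenerate on its kernel. Thus $W_\tau$ is a symplectic submanifold
of real dimension $2(n-k)$.
\end{Prop}

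\begin{proof}
Put $t=\tau(\rho(z))$, $D=d(G_t)_z$ and $E=\ker D$. By the chain rule,
there is a vector $c\in\co^k$ with
\[
 d(F_\tau)_z(v)=Dv+d\rho(v)\,c .
\]
By Lemma~\ref{fiber}, $D$ is onto and $\co^n=E\oplus E^\omega$, where
$E^\omega$ is the $\omega$-orthogonal of $E$. Choose $u\in E^\omega$ with
$Du=-c$. The polar orbit of $z$ lies in $V_t$, so $Y(z)\in E$, and
\eqref{polar} gives $2\,d\rho(u)=\omega(u,Y)=0$. Consequently the shear
\[
 S(v)=v+d\rho(v)\,u
\]
has inverse $v\mapsto v-d\rho(v)u$ and satisfies $d(F_\tau)_z\circ S=D$. So
$d(F_\tau)_z$ is onto, with kernel $S(E)$. Since $u\in E^\omega$, we have
$\omega(Sv,Sw)=\omega(v,w)$ for $v,w\in E$. Hence $\omega$ is nondegenerate
on $S(E)$.
\end{proof}

\begin{Rem}
No bound on $\tau'$ is required. This agrees with
\cite[Proposition 3.12]{RS}, where symplecticity of a polar-invariant zero
fiber is tested one sphere at a time.
\end{Rem}

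\subsection{The Liouville flow}

By Proposition~\ref{shear}, there is a unique vector field $Z_\tau$ on
$W_\tau$ such that
\begin{equation}\label{liouville}
 \omega(Z_\tau,v)=\alpha(v)\qquad\text{for all }v\in TW_\tau .
\end{equation}
We denote its flow by $\varphi_\tau^s$.

\begin{Lem}\label{flow}
The flow $\varphi_\tau^s$ is defined for all $s\in\re$, commutes with $T$,
and satisfies
\begin{equation}\label{scaling}
 \rho\circ\varphi_\tau^s=e^s\rho,\qquad
 (\varphi_\tau^s)^*\alpha=e^s\alpha\qquad\text{on }W_\tau .
\end{equation}
Moreover, for $t\in[0,1]$ and $z\in W_{t\tau}$, the point
$\varphi_{t\tau}^s(z)$ depends smoothly on $(s,t,z)$.
\end{Lem}

\begin{proof}
The field $Y$ is tangent to $W_\tau$. Taking $v=Y$ in \eqref{liouville} and
using \eqref{polar}, we get $d\rho(Z_\tau)=\rho$. This gives the first
identity. It also gives completeness, because
$\rho:W_\tau\to(0,\infty)$ is proper. Taking $v=Z_\tau$, we get
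$\alpha(Z_\tau)=0$. Cartan's formula on $W_\tau$ then reads
$\mathcal L_{Z_\tau}\alpha=\iota_{Z_\tau}\omega=\alpha$, which gives the
second identity. The group $T$ preserves $W_\tau$ and $\alpha$, hence also
$Z_\tau$.

For the last assertion, consider the open set of pairs
$(t,z)\in\re\times\co^n$ at which $d(F_{t\tau})_z$ is onto with symplectic
kernel. These kernels form a smooth vector bundle, and \eqref{liouville},
imposed on each kernel, defines a smooth section that extends all the
fields $Z_{t\tau}$, $0\le t\le1$. Now apply the smooth dependence of
solutions of an ordinary differential equation on initial values and
parameters.
\end{proof}

\section{Rigidity and comparison with the holomorphic fiber}

\subsection{The rigidity theorem}

The following is \cite[Theorem 4.8]{RS}. It is stated there for $n\ge k+2$.
We also allow $n=k+1$, in which case a contact form on a link means a
nowhere vanishing one-form.

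\begin{The}[Rabelo--Seade]\label{main}
The mixed Hamm family admits diffeomorphisms $\Phi_t:V_0^*\to V_t^*$,
depending smoothly on $t\in[0,1]$ and starting at
$\Phi_0=\operatorname{id}$, with the following properties.
\begin{enumerate}
\item $\Phi_t^*(\alpha|_{V_t^*})=\alpha|_{V_0^*}$ and
$\rho\circ\Phi_t=\rho$. In particular, $\Phi_t$ is an exact
symplectomorphism.
\item $\Phi_t$ commutes with $T$, hence with the polar circle and with
$\Gamma_{\mathbf a}$.
\item The points $z$ and $\Phi_t(z)$ lie in the same coordinate stratum.
\item Setting $\Phi_t(0)=0$ gives a homeomorphism $V_0\to V_t$.
\item For every $r>0$, the link $K_{t,r}$ is smooth, $\alpha$ is a contact
form on it, and $\Phi_t$ restricts to a strict contactomorphism
$(K_{0,r},\alpha)\to(K_{t,r},\alpha)$.
\end{enumerate}
\end{The}

\begin{proof}
Fix a smooth function $\chi:\re\to[0,1]$ equal to $0$ on $(-\infty,1]$ and
to $1$ on $[2,\infty)$. Then
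\begin{equation}\label{ends}
 W_{t\chi}=V_0^*\ \text{ in }\{\rho<1\},\qquad
 W_{t\chi}=V_t^*\ \text{ in }\{\rho>2\},
\end{equation}
and in these open regions the Liouville fields agree as well. For $s\ge1$
let $A_s=\{2e^{-s}<\rho<e^s\}$, so that $e^{-s}\rho<1$ and $e^s\rho>2$ on
$A_s$. By \eqref{scaling} and \eqref{ends}, the composition
\begin{equation}\label{formula}
 \varphi_t^{-s}\circ\varphi_{t\chi}^{2s}\circ\varphi_0^{-s}:
 V_0\cap A_s\longrightarrow V_t\cap A_s
\end{equation}
is well defined, and it is a diffeomorphism with inverse
$\varphi_0^{s}\circ\varphi_{t\chi}^{-2s}\circ\varphi_t^{s}$. Replacing $s$
by $s+\delta$, with $\delta>0$, turns it into
\[
 \varphi_t^{-s}\circ
 \bigl(\varphi_t^{-\delta}\circ\varphi_{t\chi}^{\delta}\bigr)\circ
 \varphi_{t\chi}^{2s}\circ
 \bigl(\varphi_{t\chi}^{\delta}\circ\varphi_0^{-\delta}\bigr)\circ
 \varphi_0^{-s}.
\]
If we start in $V_0\cap A_s$, the right bracket goes back and forth along
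one trajectory in $\{\rho<1\}$, and the left bracket does the same in
$\{\rho>2\}$. Both act as the identity. The shells $A_s$ exhaust
$\co^n\setminus\{0\}$, so the maps \eqref{formula} fit together into a
diffeomorphism $\Phi_t:V_0^*\to V_t^*$. It is smooth in $(t,z)$ by
Lemma~\ref{flow}, applied with $\tau=1$ and with $\tau=\chi$. For $t=0$ the
three flows coincide, so $\Phi_0=\operatorname{id}$.

The three times in \eqref{formula} add up to zero, so \eqref{scaling} gives
(1). Each flow commutes with $T$, which gives (2). Let
$g\in\Gamma_{\mathbf a}$ multiply the $j$th coordinate by
$e^{2\pi\imu/a_j}\ne1$ and fix the others. An equivariant bijection matches
the fixed points of $g$, which are the points with $z_j=0$. This proves
(3). Assertion (4) holds because $\Phi_t$ and its inverse preserve $\rho$.

Finally, $d\rho(Z_t)=\rho>0$ shows that $K_{t,r}$ is a smooth hypersurface
of $V_t^*$ transverse to $Z_t$. With $d=n-k$, the form
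$\alpha\wedge\omega^{d-1}=\frac1d\,\iota_{Z_t}\omega^d$ on $V_t^*$
therefore restricts to a volume form on $K_{t,r}$. So $\alpha$ is contact
there, and the rest of (5) follows from (1).
\end{proof}

\subsection{Coefficients, radial factors and the contact type}

The proof of the theorem is complete. We close with two consequences from
\cite{RS}, to show that they do not need Gray stability either. The first
contains \cite[Corollaries 4.9 and 4.10]{RS}, and its path of matrices is
chosen as there.

\begin{Cor}\label{coefficients}
Fix $n>k$ and integers $a_j\ge2$. Consider all maps
\[
 H(z)=\sum_jz_j^{a_j}P_j(|z_j|^2)\Lambda_j,
\]
where $\Lambda$ has no vanishing $k\times k$ minor and each
$P_j:\re\to\re$ is smooth, with
$\frac{d}{dr}\bigl(r^{a_j}P_j(r^2)\bigr)>0$ for $r>0$. The punctured zero
fibers of any two such maps are related by a diffeomorphism with properties
\textup{(1)--(5)} of Theorem~\ref{main}. In particular, this applies when
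the $P_j$ are nonzero polynomials with nonnegative coefficients.
\end{Cor}

\begin{proof}
Let $(\Lambda,P_j)$ and $(\widetilde\Lambda,\widetilde P_j)$ be the two
sets of data. The product of the $k\times k$ minors of
$\Lambda+\zeta(\widetilde\Lambda-\Lambda)$ is a polynomial in $\zeta\in\co$
that does not vanish at $0$ or $1$. Choose a smooth map $\zeta:\re\to\co$
that avoids its roots, with $\zeta(0)=0$ and $\zeta(1)=1$. The matrices
$\Lambda+\zeta(t)(\widetilde\Lambda-\Lambda)$ and the functions
$P_{j,t}=(1-t)P_j+t\widetilde P_j$ define a smooth family of maps with
$T$-invariant zero fibers. For $t\in[0,1]$, the proof of Lemma~\ref{fiber}
applies with $m(r)=r^{a_j}P_{j,t}(r^2)$. Section~\ref{traces} and the proof
of Theorem~\ref{main} use no other property of the family.
\end{proof}

For an isolated complex singularity embedded in $(\co^n,0)$, the complex
tangencies of its intersection with a small round sphere form a contact
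structure. Up to contactomorphism, this structure depends neither on the
embedding nor on the radius \cite{Varchenko,CNP}, and it is called
\emph{canonical}. The next identification, and the inequality in its proof,
come from \cite[Theorem 4.6]{RS}.

\begin{Cor}\label{canonical}
Every link $(K_{t,r},\ker\alpha)$ is contactomorphic to the link of the
complex singularity $(V_1,0)$ with its canonical contact structure.
\end{Cor}

\begin{proof}
By Theorem~\ref{main} we may take $t=1$. The function
$\rho_{\mathbf a}=\sum_ja_j|z_j|^2$ satisfies
$d\rho_{\mathbf a}(v)=\alpha(\imu v)$. Since $V_1^*$ is a complex
submanifold, \eqref{liouville} gives
$d\rho_{\mathbf a}(Z_1)=\omega(Z_1,\imu Z_1)>0$. By \eqref{scaling},
$\rho_{\mathbf a}$ runs from $0$ to $\infty$ along each trajectory of
$Z_1$. So each trajectory meets
$M=V_1\cap\{\rho_{\mathbf a}=\varepsilon\}$ exactly once and transversally,
as it does $K_{1,r}$. This defines a diffeomorphism $K_{1,r}\to M$,
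$z\mapsto\varphi_1^{s(z)}(z)$. It pulls $\alpha$ back to $e^{s(z)}\alpha$,
by \eqref{scaling} and $\alpha(Z_1)=0$. In the coordinates
$\sqrt{a_j}\,z_j$, the manifold $M$ is cut out by a round sphere, and
$\ker(\alpha|_M)$ is its field of complex tangencies. It remains to take
$\varepsilon>0$ small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CNP}
C.~Caubel, A.~N\'emethi and P.~Popescu-Pampu,
\emph{Milnor open books and Milnor fillable contact $3$-manifolds},
Topology \textbf{45} (2006), 673--689.

\bibitem{CE}
K.~Cieliebak and Y.~Eliashberg,
\emph{From Stein to Weinstein and Back: Symplectic Geometry of Affine
Complex Manifolds}, Amer. Math. Soc. Colloq. Publ. \textbf{59}, Amer. Math.
Soc., Providence, RI, 2012.

\bibitem{EG}
J.~B.~Etnyre and M.~Golla,
\emph{Symplectic hats},
J. Topol. \textbf{15} (2022), 2216--2269; arXiv:2001.08978.

\bibitem{Hamm}
H.~A.~Hamm,
\emph{Exotische Sph\"aren als Umgebungsr\"ander in speziellen komplexen
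R\"aumen}, Math. Ann. \textbf{197} (1972), 44--56.

\bibitem{Nelson}
E.~Nelson,
\emph{Topics in Dynamics I: Flows},
Princeton University Press, Princeton, NJ, 1969.

\bibitem{Oka2011}
M.~Oka,
\emph{On mixed Brieskorn variety},
in Topology of Algebraic Varieties and Singularities, Contemp. Math.
\textbf{538}, Amer. Math. Soc., 2011, 389--399; arXiv:0909.4605.

\bibitem{Oka2014}
M.~Oka,
\emph{Contact structure on mixed links},
Vietnam J. Math. \textbf{42} (2014), 249--271; arXiv:1204.5528.

\bibitem{RS}
I.~Rabelo and J.~Seade,
\emph{Non-degenerate mixed maps and contact structures},
arXiv:2510.03033. Statement numbers refer to the version containing the
subsection ``Exact symplectic rigidity''.

\bibitem{RSV}
M.~A.~S.~Ruas, J.~Seade and A.~Verjovsky,
\emph{On real singularities with a Milnor fibration},
in Trends in Singularities, Birkh\"auser, Basel, 2002, 191--213.

\bibitem{Varchenko}
A.~N.~Varchenko,
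\emph{Contact structures and isolated singularities},
Moscow Univ. Math. Bull. \textbf{35} (1980), no.~2, 18--22.

\end{thebibliography}

\end{document}
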